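\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Cyc{\mathrm{Cyc}}
\def\St{\mathrm{St}}
\def\grp#1{\langle{#1}\rangle}

\begin{document}
\title{Metric SSGP topologies on free groups via step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the following theorem of Shakhmatov and Ya\~nez: a free group of infinite rank has a Hausdorff group topology in which, for each neighbourhood $U$ of the identity, the subgroups contained in $U$ generate the whole group. The proof consists of one embedding of the free group into a group of step functions. It treats all infinite ranks at once and always produces a bi-invariant metric, which answers a question of the same authors. We also observe that their question about free groups of finite rank can be answered using known results on full groups.
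\end{abstract}

\maketitle

\section{Introduction}

We write $\N$ for the set of natural numbers, $e$ for the identity of a group, $\grp{A}$ for the subgroup generated by $A$, and $F(X)$ for the free group with basis $X$. All group topologies are Hausdorff. A metric $d$ on a group is \emph{bi-invariant} if $d(agb,ahb)=d(g,h)$ for all $a,b,g,h$. Such a metric induces a group topology, because it satisfies $d(gh,g'h')\le d(g,g')+d(h,h')$ and $d(g^{-1},h^{-1})=d(g,h)$.

A topological group without non-trivial continuous homomorphisms to compact groups is called \emph{minimally almost periodic}. Gould \cite{G} isolated a convenient sufficient condition for this. To state it, for a subset $A$ of a group $G$ put
$$
\Cyc(A)=\{g\in G:\grp{g}\subseteq A\},
$$
as in \cite{DS_SSGP}.

\begin{definition}
A topological group $G$ is \emph{SSGP} (has the \emph{small subgroup generating property}) if each neighbourhood $U$ of $e$ has the property that $\Cyc(U)$ generates a dense subgroup of $G$.
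\end{definition}

Comfort and Gould \cite[Question 5.2]{CG} asked which groups can be given an SSGP group topology. The abelian case was settled in \cite{DS_SSGP} and \cite{SY_abelian}. Shakhmatov and Ya\~nez \cite{SY} then showed that all free groups of infinite rank have such a topology. The main purpose of this note is to give a short proof of their theorem.

\section{Results}

The topologies built in \cite{SY} have the following stronger property, which was named there and goes back to Dierolf and Warken \cite{DW}.

\begin{definition}
A topological group $G$ is \emph{ASSGP} (has the \emph{algebraic small subgroup generating property}) if $\Cyc(U)$ generates $G$ for each neighbourhood $U$ of $e$.
\end{definition}

The main results of \cite{SY} say that every free group of infinite rank has an ASSGP group topology \cite[Theorem 2.3]{SY}, which can be taken metric when the rank is countable \cite[Theorem 2.2]{SY}. Both are contained in our first theorem.

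\begin{theorem}\label{main}
For every infinite set $X$, the free group $F(X)$ has a bi-invariant metric which induces an ASSGP group topology.
\end{theorem}

Metrizability for uncountable $X$ gives a positive answer to \cite[Question 11.2]{SY}.

In \cite{SY}, the countable case is obtained from a partially ordered set of finite approximations to a neighbourhood base, with an analysis of cancellation in words to show that the approximations can be extended. A separate transfinite construction handles uncountable ranks. Ya\~nez \cite{Y} recently used the same partially ordered set to make the topology in the countable case topologically simple as well. Our proof uses only two facts about $F(X)$: its universal property and the equality $|F(X)|=|X|$.

The ingredients have the following sources. Groups of step functions were introduced by Hartman and Mycielski \cite{HM}, and the idea of cutting a step function into factors with short supports is due to Dierolf and Warken \cite{DW}. Rational break points and the metric used below can be found in \cite{CG}. There, and in \cite{DS_MinAP}, dense groups of step functions serve to topologize direct sums of abelian groups. Indexing the generators by the requirements they must meet, and reserving coordinates which witness their independence, are devices from \cite[Section 10]{SY}, where they are applied in a power of the ASSGP free group of countable rank. What we add is that a single coordinate, the point $0$ of the unit interval, can witness independence while being invisible to the metric. No ASSGP free group is then needed to start with.

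Our second theorem answers \cite[Question 11.1]{SY}. Unlike Theorem \ref{main}, it rests on substantial results of other authors, and we only point out that they apply.

\begin{theorem}\label{finite}
For every integer $m\ge 2$, the free group of rank $m$ has a bi-invariant metric which induces an ASSGP group topology.
\end{theorem}

Section \ref{sec:step} sets up notation for step functions, and Section \ref{sec:main} proves Theorem \ref{main}. These two sections use no results from the literature. Theorem \ref{finite} is deduced in Section \ref{sec:finite}, and Section \ref{sec:questions} contains a question.

\section{The group $\St(G)$ of step functions over a group $G$}
\label{sec:step}

\begin{definition}
Let $G$ be a group. For $n\ge1$ and $a_1,\dots,a_n\in G$, let $[a_1,\dots,a_n]$ be the function $[0,1)\to G$ which takes the value $a_i$ on the interval $[\frac{i-1}{n},\frac{i}{n})$ for $i=1,\dots,n$. Let $\St(G)$ be the set of all these functions. For $f,h\in\St(G)$, let $d(f,h)$ be the total length of the set $\{t\in[0,1):f(t)\ne h(t)\}$.
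\end{definition}

Repeating every entry of $[a_1,\dots,a_n]$ the same number of times does not change the function. Hence any finitely many elements of $\St(G)$ can be written with a common number $n$ of entries, and this $n$ can be taken as large as we wish. In particular, $\St(G)$ is a group under pointwise multiplication, and
\begin{align}
[a_1,\dots,a_n]\cdot[b_1,\dots,b_n]&=[a_1b_1,\dots,a_nb_n],\label{eq:product}\\
d\bigl([a_1,\dots,a_n],[b_1,\dots,b_n]\bigr)&=\tfrac1n\,|\{i:a_i\ne b_i\}|.\label{eq:distance}
\end{align}

\begin{lemma}\label{metric}
The function $d$ is a bi-invariant metric on $\St(G)$, and $d(f^k,e)\le d(f,e)$ for all $f\in\St(G)$ and $k\in\Z$.
\end{lemma}

\begin{proof}
Write all the functions involved with the same number $n$ of entries. By \eqref{eq:product} and \eqref{eq:distance}, $d$ becomes the normalized Hamming distance on the group $G^n$, which is a bi-invariant metric. The inequality holds because $a_i=e$ implies $a_i^k=e$.
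\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec:main}

Let $F=F(X)$. Since $X$ is infinite, $|F|=|X|$, and so the set of triples $(a,i,n)\in F\times\N\times\N$ with $2\le i\le n$ also has cardinality $|X|$. We can therefore list the letters, without repetitions, as
$$
X=\{x_{a,i,n}: a\in F,\ 2\le i\le n\}.
$$
Let $\varphi:F\to\St(F)$ be the homomorphism given on the letters by
\begin{equation}\label{eq:phi}
\varphi(x_{a,i,n})=[x_{a,i,n},e,\dots,e,a,e,\dots,e],
\end{equation}
where there are $n$ entries: the first is the letter itself, the $i$th is $a$, and all others are $e$.

\begin{claim}\label{injective}
$\varphi(g)(0)=g$ for every $g\in F$. In particular, $\varphi$ is injective.
\end{claim}

\begin{proof}
The map $g\mapsto\varphi(g)(0)$ is an endomorphism of $F$ which fixes every letter by \eqref{eq:phi}, so it is the identity map.
\end{proof}

By Lemma \ref{metric} and Claim \ref{injective}, $\rho(g,h)=d(\varphi(g),\varphi(h))$ is a bi-invariant metric on $F$.

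\begin{claim}
The topology induced by $\rho$ is ASSGP.
\end{claim}

\begin{proof}
Let $U$ be a neighbourhood of $e$ and let $g\in F$. Write $\varphi(g)=[a_1,\dots,a_n]$, with $n\ge2$ so large that $U$ contains every $h\in F$ satisfying $\rho(h,e)\le 2/n$. Put
$$
g_i=x_{a_i,i,n}\quad\text{for } i=2,\dots,n,
\qquad\text{and}\qquad
g_1=g\,(g_2\cdots g_n)^{-1}.
$$
Then $g=g_1g_2\cdots g_n$. By \eqref{eq:product} and \eqref{eq:phi},
$$
\varphi(g_2\cdots g_n)=[g_2\cdots g_n,\,a_2,\dots,a_n].
$$
This differs from $\varphi(g)$ at most in the first entry, so $\varphi(g_1)=[b,e,\dots,e]$ for some $b\in F$. Together with \eqref{eq:phi}, this shows that each of $\varphi(g_1),\dots,\varphi(g_n)$ has at most two of its $n$ entries different from $e$. By Lemma \ref{metric} and \eqref{eq:distance},
$$
\rho(g_i^k,e)\le\rho(g_i,e)\le 2/n
\qquad\text{for all } k\in\Z \text{ and } i=1,\dots,n.
$$
Thus $g_1,\dots,g_n\in\Cyc(U)$, and so $g\in\grp{\Cyc(U)}$.
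\end{proof}

Theorem \ref{main} is proved.

\begin{remark}\label{varieties}
The same proof works when $F$ is the free group on an infinite set $X$ in any non-trivial variety of groups. Indeed, we still have $|F|=|X|$, and $\St(F)$ belongs to the variety because it is a subgroup of a power of $F$. Hence \eqref{eq:phi} again defines a homomorphism.
\end{remark}

\section{Proof of Theorem \ref{finite}}
\label{sec:finite}

Fix an irrational rotation of the circle, and let $\mu$ be the normalized Lebesgue measure on the circle. Let $K$ be the \emph{full group} of the orbit equivalence relation of this rotation. It consists of the Borel bijections of the circle which send almost every point into its own orbit, two bijections being identified if they agree almost everywhere. These bijections preserve $\mu$, and
$$
d_u(g,h)=\mu(\{z:g(z)\ne h(z)\})
$$
is a bi-invariant metric on $K$. We need two known results.

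\begin{fact}\label{full}
\begin{itemize}
\item[(i)] (Kittrell and Tsankov \cite{KT}) The space $(K,d_u)$ is homeomorphic to $\ell^2$. In particular, it is connected.
\item[(ii)] (Le Ma\^{\i}tre \cite{LM}) For every integer $m\ge2$, the group $(K,d_u)$ has a dense subgroup which is free of rank $m$.
\end{itemize}
\end{fact}

Item (ii) is proved in \cite{LM} for the full group of every ergodic probability measure preserving equivalence relation of cost less than $m$. Our relation is ergodic and has cost $1$.

It now suffices to show that every dense subgroup $G$ of $K$ is ASSGP. Let $V$ be an open ball in $K$ centred at $e$, and let $g\in G$. The subgroup $\grp{V}$ is open, so it equals $K$ by Fact \ref{full}(i). Since $V=V^{-1}$ and $e\in V$, the element $g$ is a product of $n$ elements of $V$ for some $n\ge2$. Therefore, the open set
$$
\{(g_2,\dots,g_n)\in K^{n-1}: g_2,\dots,g_n\in V \text{ and } g\,(g_2\cdots g_n)^{-1}\in V\}
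$$
is non-empty, and by density it meets $G^{n-1}$. This gives $g=g_1g_2\cdots g_n$ with all $g_i\in V\cap G$. A point fixed by $g_i$ is fixed by all powers of $g_i$, so $d_u(g_i^k,e)\le d_u(g_i,e)$ for $k\in\Z$. Hence $g_i\in\Cyc(V\cap G)$ for every $i$, and $g\in\grp{\Cyc(V\cap G)}$. Theorem \ref{finite} is proved.

\section{Questions}
\label{sec:questions}

The group $\Z$ has no SSGP group topology \cite{CG}. By Theorems \ref{main} and \ref{finite}, it is the only free group without one. For other varieties, Remark \ref{varieties} covers all infinite ranks, but Section \ref{sec:finite} does not apply.

\begin{question}
For which varieties of groups and which integers $m\ge2$ does the free group of rank $m$ in the variety have an ASSGP group topology?
\end{question}

\end{document}
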